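\documentclass[11pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]
\theoremstyle{plain}
\newtheorem{thm}[defi]{Theorem}
\newtheorem{cor}[defi]{Corollary}
\newtheorem{prop}[defi]{Proposition}
\newtheorem{lem}[defi]{Lemma}
\newtheorem{introthm}{Theorem}
\theoremstyle{remark}
\newtheorem{examp}[defi]{Example}

\newcommand{\Cs}{\mathrm{C}^*}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\rt}{\rtimes_{\mathrm r}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\hB}{\widehat{B}}
\newcommand{\eps}{\varepsilon}

\title{Injective envelopes of Fell bundles and the ideal intersection property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

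\begin{abstract}
We construct injective envelopes of Fell bundles over inverse semigroups. We prove that passing to the envelope induces a bijection between the ideals of the corresponding essential $\Cs$-algebras that are maximal among those meeting the unit fibre trivially. In particular, a bundle has the ideal intersection property exactly when its envelope does. This sharpens a theorem of Kennedy, Kroell and Sehnem on partial actions, and extends it to twisted partial actions and to Fell bundles over arbitrary \'etale groupoids. The property is equivalent to faithfulness of all equivariant pseudo-expectations, and we show that it does not imply their uniqueness: there is an action on the CAR algebra with simple crossed product whose pseudo-expectations form the Poulsen simplex. The action comes from a simple twisted group $\Cs$-algebra with many traces.
\end{abstract}

\maketitle

\section{Introduction}

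An inclusion of $\Cs$-algebras $A\subseteq B$ has the \emph{ideal intersection property} if no nonzero ideal of $B$ meets $A$ trivially. When $B$ is the reduced crossed product of a minimal action on $A$, this says that $B$ is simple. Following the work of Kalantar and Kennedy \cite{KK17}, the usual first step in studying the property is to replace $A$ by Hamana's equivariant injective envelope $I_G(A)$ \cite{Ham85}.

This step was justified for group actions by Kawabe \cite{Kaw17} in the commutative case and by Bryder \cite{Bry22} in general. Untwisted \'etale groupoids were treated by Borys \cite{Bor19} and by Kennedy, Kim, Li, Raum and Ursu \cite{KKLRU21}. Recently Kennedy, Kroell and Sehnem \cite{KKS26} constructed $I_G(A)$ for a partial action. They proved that $I_G(A)\rt G\subseteq I(A\rt G)$, and that the ideal intersection property holds for $A$ if and only if it holds for $I_G(A)$, or for every partial system in between.

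All of these algebras are graded by an inverse semigroup $S$ and carry a canonical faithful expectation into the injective envelope of the unit fibre. We call such gradings \emph{essential} (Definition~\ref{def:grading}). They include the reduced $\Cs$-algebras of Fell bundles over discrete groups and the essential crossed products of Kwa\'sniewski and Meyer \cite{KM21}. Hence they include the essential $\Cs$-algebras of twists and Fell bundles over \'etale groupoids, Hausdorff or not. We make no unitality, countability or exactness assumption.

Call a map $\theta$ \emph{equivariant} if $\theta(m^*xn)=m^*\theta(x)n$ whenever $m$ and $n$ lie in the same fibre. Our first result constructs the envelope and describes it explicitly inside the ordinary injective envelope $I(B)$.

\begin{introthm}[Theorems~\ref{thm:envelope} and~\ref{thm:bundle}]\label{intro:1}
Let $(B_s)_{s\in S}$ be an essential grading of $B$ with unit fibre $A$. The set $I_S(A)$ of elements fixed by all equivariant unital completely positive maps $I(B)\to I(B)$ is a $\Cs$-algebra, and it is an injective, rigid and essential extension of $A$ with respect to such maps. It is the unit fibre of a canonical essential grading of a $\Cs$-algebra $\hB$ with $B\subseteq\hB\subseteq I(B)$.
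\end{introthm}

For a partial action, $I_S(A)=I_G(A)$ and $\hB=I_G(A)\rt G$ (Proposition~\ref{prop:partial}). The main result compares the ideals of $B$ and $\hB$ whether or not the ideal intersection property holds. For a $\Cs$-algebra $D\supseteq A$, let $\cM(D)$ be the set of ideals of $D$ that are maximal among those meeting $A$ trivially.

\begin{introthm}[Theorem~\ref{thm:ideals}]\label{intro:2}
Let $D$ be any $\Cs$-algebra with $B\subseteq D\subseteq\hB$.
\begin{enumerate}
\item An ideal of $D$ that meets $A$ trivially generates an ideal of $\hB$ that meets $I_S(A)$ trivially.
\item The map $N\mapsto N\cap B$ is a bijection $\cM(D)\to\cM(B)$, and the corresponding quotients have the same injective envelope.
\item For any $\Cs$-algebra $A'$ with $A\subseteq A'\subseteq I_S(A)\cap D$, the inclusion $A'\subseteq D$ has the ideal intersection property if and only if $A\subseteq B$ does.
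\end{enumerate}
\end{introthm}

Applied to partial crossed products, part (3) gives \cite[Theorem~5.10]{KKS26}. Part (2) says more even for ordinary actions. For instance, if the action is minimal and $A$ is unital, then $A\rt G$ and $I_G(A)\rt G$ have homeomorphic maximal ideal spaces. The closest earlier result we know concerns $A=\mathbb C$, where Brix, Bruce, Li and Scarparo \cite{BBLS24} parametrize the maximal ideals of $\Cs_{\mathrm r}(G)$ using the Furstenberg boundary. Maximality cannot be dropped from (2), see Example~\ref{ex:sharp}.

As in \cite{KS19,KKS26}, the ideal intersection property is equivalent to faithfulness of every equivariant pseudo-expectation (Corollary~\ref{cor:pseudo}). The statement one would like best is that it is equivalent to \emph{uniqueness} of the pseudo-expectation. For minimal unital actions this is true under the vanishing obstruction hypothesis of Kennedy and Schafhauser \cite{KS19}, and for FC-hypercentral groups, see \cite{GU23,AKN26}. Amrutam, Khosravi and Naghavi \cite{AKN26} show that uniqueness is equivalent to a generalized Powers averaging property, and leave open whether it follows from simplicity. We show that it does not. Recall that the Poulsen simplex is the unique metrizable Choquet simplex, other than a point, whose extreme points are dense \cite{LOS78}.

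\begin{introthm}[Section~\ref{sec:example}]\label{intro:3}\leavevmode
\begin{enumerate}
\item There are a countable metabelian group $G$ of exponent $4$ and a $2$-cocycle $\sigma\colon G\times G\to\{\pm1\}$ such that $\Cs_{\mathrm r}(G,\sigma)$ is a simple AF algebra whose tracial states form the Poulsen simplex.
\item This group acts on the CAR algebra $A$ in such a way that $A\rt G$ is simple and its equivariant pseudo-expectations form the Poulsen simplex.
\item There is a $3$-generated solvable group that has a simple twisted group $\Cs$-algebra with infinitely many tracial states. It acts on a simple unital $\Cs$-algebra with simple crossed product and infinitely many equivariant pseudo-expectations.
\end{enumerate}
\end{introthm}

Thus the equivalence of simplicity and uniqueness of the trace, proved for twisted algebras of FC-hypercentral groups by B\'edos and Omland \cite{BO16}, fails for solvable groups. We do not obtain an intrinsic characterization of the ideal intersection property for arbitrary actions, a problem posed in \cite{KKS25}. Theorem~\ref{intro:3} shows that no condition forcing uniqueness, such as Powers averaging, can provide one.

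The morphisms of \cite{KKS26} must preserve the units of the domains of the partial action, which makes the non-unital case delicate. Ours involve only elements of the fibres. The key step is Proposition~\ref{prop:P}, which turns any expectation into an equivariant map. It replaces the usual embedding into $\ell^\infty(G,I(A))$, and it copes with overlapping fibres by a Schur product argument. The use of minimal seminorms, and of faithful expectations to force multiplicativity, goes back to Hamana \cite{Ham79,Ham85}; the latter idea is also used in \cite{KKS26}.

Section~\ref{sec:prelim} collects preliminaries. Theorems~\ref{intro:1} and~\ref{intro:2} are proved in Sections~\ref{sec:envelope} and~\ref{sec:ideals}, and Section~\ref{sec:partial} specializes them to partial actions. Section~\ref{sec:example} proves Theorem~\ref{intro:3} and can be read independently.

\section{Preliminaries}\label{sec:prelim}

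Ideals are closed and two-sided unless we say otherwise. A product of subspaces denotes the closed linear span of the products. We write ucp and ccp for unital and contractive completely positive. We use freely that a ccp map which is multiplicative on a $\Cs$-subalgebra is a bimodule map over it \cite{Pau02}. The \emph{left kernel} of a ccp map $\phi$ is the closed left ideal $\{x:\phi(x^*x)=0\}$, and $\phi$ is \emph{faithful} if this is zero.

\subsection{Injective envelopes of $\Cs$-algebras}

The injective envelope $I(A)$ of a $\Cs$-algebra $A$ is an injective $\Cs$-algebra containing the minimal unitization of $A$. A ucp map on $I(A)$ that is completely isometric on this unitization is completely isometric \cite{Ham79}. A ccp map from a $\Cs$-subalgebra of $D$ into an injective $\Cs$-algebra extends to a ccp map on $D$.

For an ideal $J$ of $A$, with annihilator $J^\perp$ in $A$, the supremum $p(J)$ in $I(A)$ of an approximate identity of $J$ is a central projection. It satisfies
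\begin{equation}\label{eq:p}
p(J^\perp)=1-p(J),\qquad xp(J)=0\iff xJ=0\qquad(x\in I(A)),
\end{equation}
see \cite[Section~1]{Ham82}. In particular, an element of $I(A)$ annihilating $J$ and $J^\perp$ is zero, and $JJ'\subseteq J''$ implies $p(J)p(J')\le p(J'')$. Also, a ccp map from a unital $\Cs$-algebra into $I(A)$ is automatically unital if it restricts to a ${}^*$-homomorphism from some $\Cs$-subalgebra onto $A$.

The next lemma is a form of \cite[Lemma~1.2]{Ham82}.

\begin{lem}\label{lem:left}
If $L$ is a closed left ideal of $I(A)$ with $LA\subseteq L$ and $L\cap A=0$, then $L=0$.
\end{lem}

\begin{proof}
Write $L^{**}=I(A)^{**}z$ for a projection $z$. For $a\in A$ we have $za=zaz$, so $z$ commutes with $A$. Compression by $1-z$ is therefore multiplicative on $A$, and it is injective on $A$ because $L\cap A=0$. Hence it is injective on the minimal unitization, and so completely isometric on $I(A)$. It vanishes on $L$.
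\end{proof}

\subsection{Fell bundles and essential gradings}

Let $S$ be an inverse semigroup with unit $1$, with its natural partial order. We view a Fell bundle over $S$ as a grading of its essential $\Cs$-algebra.

\begin{defi}\label{def:grading}
An \emph{$S$-grading} of a $\Cs$-algebra $B$ is a family $\cB=(B_s)_{s\in S}$ of closed subspaces with dense span $B_{\mathrm{alg}}$, such that $B_sB_t\subseteq B_{st}$, $B_s^*=B_{s^*}$, and $B_s\subseteq B_t$ for $s\le t$. Put $A=B_1$ and $K_s=B_s\cap A$, an ideal of $A$. The grading is \emph{essential} if there is a faithful ccp map $E\colon B\to I(A)$ that fixes $A$ and satisfies $E(B_s)K_s^\perp=0$ for all $s$.
\end{defi}

Note that $B_s^*B_s\subseteq K_{s^*s}$, that $K_{s^*}=K_s$ and $K_sK_t\subseteq K_{st}$, and that $K_s\subseteq K_t$ for $s\le t$. Consequently $B_sK_s\subseteq B_sB_s^*\subseteq A$.

\begin{examp}
The reduced $\Cs$-algebra of a Fell bundle over a discrete group is essentially graded, with $E$ the canonical conditional expectation. This covers reduced crossed products of twisted partial actions \cite{Exe17}.

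The essential crossed product of an action of $S$ by Hilbert bimodules has a faithful expectation into the local multiplier algebra of $A$ \cite[Section~4]{KM21}, which is contained in $I(A)$ \cite{FP03}. By its definition, the values of this expectation on $B_s$ annihilate the annihilator of an ideal contained in $K_s$. So the grading is essential. Essential $\Cs$-algebras of Fell bundles over \'etale groupoids with locally compact Hausdorff unit space are of this form \cite[Section~7]{KM21}.
\end{examp}

\section{Injective envelopes of Fell bundles}\label{sec:envelope}

In this section and the next we fix an essential grading $\cB$ of $B$, and a ucp extension $\eps\colon I(B)\to I(A)$ of $E$.

\subsection{Equivariant maps}

\begin{defi}
A \emph{$\cB$-algebra} is a unital $\Cs$-algebra $D$ with a ${}^*$-homomorphism $B_{\mathrm{alg}}\to D$, which we suppress from the notation. An operator subsystem $V\subseteq D$ is \emph{invariant} if $m^*xn\in V$ for all $x\in V$, $s\in S$ and $m,n\in B_s$. A ucp map $\phi$ between invariant operator systems is \emph{equivariant} if $\phi(m^*xn)=m^*\phi(x)n$ for all such $x,m,n$.
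\end{defi}

Taking $x=1$ shows that equivariant maps fix $A$. If $L$ is the left kernel of an equivariant map on a $\cB$-algebra, then $LB_s\subseteq L$ for all $s$.

\begin{prop}\label{prop:P}
To each $\cB$-algebra $D$ and each ucp map $\psi\colon D\to I(A)$ fixing $A$ one can assign an equivariant ucp map $P_\psi\colon D\to I(B)$, in such a way that the following holds. If $\psi'\colon D'\to I(A)$ is another such map, and $x\in D$, $x'\in D'$ satisfy
\[
\psi(m^*xn)=\psi'(m^*x'n)\qquad\text{for all }s\in S,\ m,n\in B_s,
\]
then $P_\psi(x)=P_{\psi'}(x')$. In particular, $P_\psi(x)=0$ if every $\psi(m^*xn)$ with $m,n$ in a common fibre is zero.
\end{prop}

\begin{proof}
Put $p_{s,t}=p(K_{s^*t})$. Since $s^*tt^*u\le s^*u$ and $(s^*t)(t^*r^*rt)=s^*r^*rt\le s^*t$, we have
\begin{equation}\label{eq:pst}
p_{s,t}=p_{t,s},\qquad p_{s,t}p_{t,u}\le p_{s,u},\qquad p_{s,t}p_{rt,rt}\le p_{rs,rt}\le p_{s,t}.
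\end{equation}
We claim that if $[y_{ij}]$ is a positive matrix over $I(A)$ and $s_1,\dots,s_k\in S$, then $[p_{s_i,s_j}y_{ij}]$ is positive. Cutting by finitely many central projections, we may assume that each $p_{s_i,s_j}$ is $0$ or $1$. By \eqref{eq:pst}, the relation $p_{s_i,s_j}=1$ is then an equivalence relation on a subset of the indices. So the new matrix is a direct sum of principal submatrices of the old one and a zero block, which proves the claim.

Next let $m\in B_s$ and $n\in B_t$. For $a\in K_{s^*t}$ we have $m^*na\in A$, so $\psi(m^*n)a=m^*na=E(m^*n)a$. Since $E(m^*n)K_{s^*t}^\perp=0$, it follows from \eqref{eq:p} that
\begin{equation}\label{eq:unit}
p_{s,t}\psi(m^*n)=E(m^*n).
\end{equation}

Represent $I(A)$ faithfully and unitally on $H$. Let $H_E$ be the separated completion of $B\odot H$ for the form $\langle n\otimes\xi,m\otimes\eta\rangle=\langle E(m^*n)\xi,\eta\rangle$. The representation $\pi$ of $B$ on $H_E$ by left multiplication is faithful because $E$ is. For $x\in D$ define a sesquilinear form $\beta_x$ on the algebraic direct sum $\bigoplus_sB_s\odot H$ by
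\[
\beta_x(n\otimes\xi,m\otimes\eta)=\langle p_{s,t}\psi(m^*xn)\xi,\eta\rangle\qquad(m\in B_s,\ n\in B_t).
\]
By the claim, $0\le\beta_x\le\|x\|\beta_1$ for $x\ge0$. By \eqref{eq:unit}, $\beta_1$ is the pullback of the inner product of $H_E$. Hence each $\beta_x$ is given by a unique operator $T_\psi(x)\in B(H_E)$. The map $T_\psi$ is unital, and the claim applied to positive matrices over $D$ shows that it is completely positive.

To check equivariance, take $k,l\in B_r$, $m\in B_s$, $n\in B_t$, and put $y=\psi(m^*k^*xln)$. The corresponding matrix coefficients of $T_\psi(k^*xl)$ and $\pi(k)^*T_\psi(x)\pi(l)$ are $p_{s,t}y$ and $p_{rs,rt}y$. By the Schwarz inequality, $y^*y$ is dominated by a multiple of $(ln)^*ln\in K_{(rt)^*rt}$. So $y=p_{rt,rt}y$, and the two coefficients agree by \eqref{eq:pst}.

Fix a ucp map $R\colon B(H_E)\to I(B)$ with $R\pi=\id_B$. It is a $B$-bimodule map, so $P_\psi=RT_\psi$ is equivariant.

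Finally let $x,x'$ be as in the statement, $m\in B_s$ and $n\in B_t$. If $a\in K_{s^*t}=K_{t^*s}$, then $na\in B_{tt^*s}\subseteq B_s$, and so $\psi(m^*xn)a=\psi'(m^*x'n)a$. By \eqref{eq:p} we obtain $T_\psi(x)=T_{\psi'}(x')$.
\end{proof}

\subsection{Injectivity, rigidity and essentiality}

Let $\Sigma$ be the set of equivariant ucp maps $I(B)\to I(B)$. It is a convex semigroup.

\begin{prop}\label{prop:Phi}
There is a faithful conditional expectation $\Phi\in\Sigma$ onto an invariant unital $\Cs$-subalgebra $C\supseteq A$ such that
\begin{enumerate}
\item $\Phi\theta=\id_C$ for every equivariant ucp map $\theta\colon C\to I(B)$;
\item $\Phi=\Theta P_\eps$ for some $\Theta\in\Sigma$ with range $C$;
\item $\Phi(b)=0$ whenever $b\in B_r$ and $bK_r=0$.
\end{enumerate}
\end{prop}

\begin{proof}
We begin with Hamana's argument. Consider the seminorms $\|\theta(\cdot)\|$ for $\theta\in\Sigma$. Realize $I(B)$ as the range of a conditional expectation $F$ on some $B(H)$. Given a decreasing chain of these seminorms, take a point-weak${}^*$ cluster point of the corresponding maps and compose it with $F$. The result lies in $\Sigma$ and gives a lower bound. So there is $\Theta\in\Sigma$ whose seminorm is minimal.

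For $\theta\in\Sigma$ put $\chi=\theta\Theta$ and $\chi_k=(\chi+\dots+\chi^k)/k$. Then $\|\chi_k(\cdot)\|\le\|\Theta(\cdot)\|$, and equality holds by minimality. Thus
\[
\|\Theta(x-\chi(x))\|=\|\chi_k(x-\chi(x))\|\le2\|x\|/k
\]
for every $k$, which gives $\Theta\theta\Theta=\Theta$. In particular $\Theta$ is idempotent. Its range $C$ is invariant, and $\Theta\theta=\id_C$ for each equivariant $\theta\colon C\to I(B)$, since $\theta\Theta\in\Sigma$. So $\Phi=\Theta P_\eps$ is an idempotent with range $C$ that satisfies (1) and (2).

For (3), let $m,n\in B_s$ and $a\in K_{s^*rs}$. Then $naa^*n^*\in K_{ss^*rss^*}\subseteq K_r$, so $bna=0$. Hence $E(m^*bn)$ annihilates $K_{s^*rs}$. It also annihilates $K_{s^*rs}^\perp$, so it is zero. Thus $P_\eps(b)=0$.

Now let $b\in B_r$ be arbitrary. The element $\eps\Phi(b)-E(b)$ annihilates $K_r$ because $bK_r\subseteq A$, and it annihilates $K_r^\perp$ by (3). So $\eps\Phi=E$ on $B$. The left kernel of $\Phi$ therefore meets $B$ trivially, and $\Phi$ is faithful by Lemma~\ref{lem:left}.

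For $c\in C$, the element $\Phi(c^*c)-c^*c$ is positive and is killed by $\Phi$. Hence $c^*c\in C$, and $C$ is a $\Cs$-algebra.
\end{proof}

\begin{lem}\label{lem:split}
Let $D$ be a $\cB$-algebra and $\Psi\colon D\to C$ a faithful equivariant ucp map. There is at most one equivariant ucp map $\theta\colon C\to D$. Such a map is a ${}^*$-homomorphism into the multiplicative domain of $\Psi$, and $\Psi\theta=\id_C$.
\end{lem}

\begin{proof}
Proposition~\ref{prop:Phi}(1) gives $\Psi\theta=\id_C$. So for $c\in C$,
\[
c^*c=\Psi(\theta(c))^*\Psi(\theta(c))\le\Psi(\theta(c)^*\theta(c))\le\Psi(\theta(c^*c))=c^*c.
\]
Hence $\theta(C)$ lies in the multiplicative domain of $\Psi$, and $\theta(c^*c)=\theta(c)^*\theta(c)$ by faithfulness. A faithful map is injective on its multiplicative domain, which gives uniqueness.
\end{proof}

\begin{thm}\label{thm:envelope}
The algebra $C$ is equal to
\[
I_S(A):=\{x\in I(B):\theta(x)=x\text{ for all }\theta\in\Sigma\}.
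\]
Moreover, it has the following properties.
\begin{enumerate}
\item \emph{Injectivity.} If $\kappa\colon V\to W$ is an equivariant complete order embedding of invariant operator systems, then every equivariant ucp map $\phi\colon V\to C$ has the form $\phi'\kappa$ for an equivariant ucp map $\phi'\colon W\to C$.
\item \emph{Rigidity.} The identity is the only equivariant ucp map $C\to C$.
\item \emph{Essentiality.} If $A$ is faithfully represented in a $\cB$-algebra $D$, then there is an equivariant ucp map $D\to C$, and every equivariant ucp map $C\to D$ is completely isometric.
\end{enumerate}
\end{thm}

\begin{proof}
Lemma~\ref{lem:split} with $D=I(B)$ shows that each $\theta\in\Sigma$ fixes $C$. Conversely, a fixed point of $\Phi$ lies in $C$. Rigidity is contained in Proposition~\ref{prop:Phi}(1).

For (1), extend $\eps\phi\kappa^{-1}$ to a ucp map $\psi$ from the $\cB$-algebra containing $W$ into $I(A)$. This map fixes $A$, and $\psi(m^*\kappa(x)n)=\eps(m^*\phi(x)n)$ for $x\in V$ and $m,n\in B_s$. So $P_\psi\kappa=P_\eps\phi$, and $\Theta P_\psi\kappa=\Phi\phi=\phi$.

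For (3), choose a ucp map $\psi\colon D\to I(A)$ fixing $A$. Then $\Theta P_\psi\colon D\to C$ is equivariant. By rigidity it is a left inverse of every equivariant ucp map $C\to D$.
\end{proof}

\subsection{The enveloping bundle}

We first extend \eqref{eq:p} to $I(B)$.

\begin{lem}\label{lem:q}
Let $J$ be an ideal of $A$ and let $x\in I(B)$.
\begin{enumerate}
\item If $J$ is essential, then $xJ=0$ implies $x=0$, and $xJ\subseteq C$ implies $x\in C$.
\item There is a central projection $q(J)\in C$, independent of $x$, such that $xq(J)=0\iff xJ=0$, and $xq(J)=x\iff xJ^\perp=0$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $m,n\in B_s$, and consider the ideal $J^s=B_s^*JB_s$ of $A$.

(1) Suppose $xJ=0$ and put $y=\eps(m^*x^*xn)$. Since $nJ^s\subseteq JB_s$, we have $yJ^s=0$. If $a\in(J^s)^\perp$, then $(na)^*J(na)=0$, so $na(na)^*\in J^\perp=0$ and $ya=0$. Thus $y=0$. It follows that $\Phi(x^*x)=\Theta P_\eps(x^*x)=0$, and so $x=0$. For the second assertion apply this to $x-\Phi(x)$.

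(2) Let $a\in J$, $a'\in J^\perp$ and $c\in C$. By the Schwarz inequality, $\eps(m^*a'can)$ is supported under both $p(J^s)$ and $p((J^\perp)^s)$. These central projections are orthogonal, so it is zero. Hence $a'ca=\Phi(a'ca)=0$.

As $C$ is an injective $\Cs$-algebra, there is a ccp map $I(A)\to C$ fixing $A$. Let $q$ be the image of $p(J)$. It acts as the identity on $J$ and as zero on $J^\perp$. Applying (1) to the essential ideal $J'=J+J^\perp$ gives $q^2=q$ and both equivalences. Finally $J'(1-q)cqJ'=J^\perp cJ=0$. Two more applications of (1) give $(1-q)cq=0$, so $q$ is central.
\end{proof}

By a \emph{slice} we mean a closed $A$-subbimodule $X$ of some $B_s$. Put $d_X=q(X^*X)$, so that $Xd_X=X$, and $xd_X=0$ if and only if $xX^*=0$. Define
\[
C_X=\{x\in I(B):x=xd_X\text{ and }xX^*\subseteq C\}.
\]
This is a closed left $C$-module containing $X$, and $C_A=C$ by Lemma~\ref{lem:q}(1).

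\begin{lem}\label{lem:slices}
For slices $X$ and $Y$ we have $C_X^*=C_{X^*}$ and $C_XC_Y\subseteq C_{XY}$. If $X\subseteq Y$, then $C_X\subseteq C_Y$.
\end{lem}

\begin{proof}
Let $x\in C_X$. For $n\in X$ the element $xn^*=xn^*d_{X^*}$ lies in $C$, where $d_{X^*}$ is central. So $(1-d_{X^*})xX^*=0$, and hence $x=d_{X^*}x$. Moreover, $n^*x$ annihilates $(X^*X)^\perp$, and $n^*xX^*X\subseteq X^*CX\subseteq C$. By Lemma~\ref{lem:q}(1), $n^*x\in C$. This proves that $x^*\in C_{X^*}$. In particular, $C_X$ is a $C$-bimodule.

Let $y\in C_Y$ and $Z=XY$. Then $xyZ^*\subseteq xCX^*\subseteq C$. If $a\in(Z^*Z)^\perp$, then $XYa^*=0$ and so $d_XYa^*=0$. For $n\in Y$ we have $yan^*\in C$, whence $d_Xyan^*=yan^*d_X=0$. Since $ya=yad_Y$, this gives $d_Xya=0$, and so $xya=0$. Thus $xy\in C_Z$.

Suppose $X\subseteq Y$ and $n\in Y$. Then $d_X\le d_Y$ and $xn^*XX^*\subseteq xX^*\subseteq C$. If $a\in(XX^*)^\perp$, then $X^*Xn^*a\subseteq X^*Aa=0$, so $xn^*a=xd_Xn^*a=0$. Hence $xn^*\in C$ by Lemma~\ref{lem:q}(1).
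\end{proof}

Write $C_s=C_{B_s}$ and $d_s=d_{B_s}$, and let $\hB$ be the closed linear span of the spaces $C_s$.

\begin{thm}\label{thm:bundle}
The family $(C_s)_{s\in S}$ is an essential grading of the $\Cs$-algebra $\hB$, with unit fibre $I_S(A)$ and expectation $\Phi|_{\hB}$. We have $B_s\subseteq C_s$ and $B\subseteq\hB\subseteq I(B)$.
\end{thm}

\begin{proof}
It is a grading by Lemma~\ref{lem:slices}. Put $q=q(K_s)$, so that $q\in C_{K_s}\subseteq C_s\cap C$. Let $x\in C_s$. For $m,n\in B_s$ and $a\in K_s^\perp$, Proposition~\ref{prop:Phi}(3) gives $\Phi(x)m^*na=xm^*\Phi(na)=0$. Thus $\Phi(x)(1-q)d_s=0$, that is, $\Phi(x)=\Phi(x)q$. Hence $\Phi(x)$ annihilates $(C_s\cap C)^\perp$.
\end{proof}

\section{Ideals and the intersection property}\label{sec:ideals}

Let $D\supseteq A$ be a $\Cs$-algebra. An ideal $N$ of $D$ meets $A$ trivially exactly when $A\to D/N$ is isometric. By Zorn's lemma, every such ideal is therefore contained in a member of $\cM(D)$. The following proposition is the main step towards Theorem~\ref{intro:2}.

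\begin{prop}\label{prop:rho}
Let $J\in\cM(B)$. All ucp extensions $I(B)\to I(B/J)$ of the quotient map $B\to B/J$ have the same restriction $\rho_J$ to $\hB$. This restriction is a ${}^*$-homomorphism, and it is injective on $C$.
\end{prop}

\begin{proof}
Regard $I(B/J)$ as a $\cB$-algebra through the quotient map. Theorem~\ref{thm:envelope}(3) gives an equivariant ucp map $\Psi\colon I(B/J)\to C$. Its left kernel intersects $B/J$ in an ideal that meets $A$ trivially, and this ideal is zero by maximality of $J$. So $\Psi$ is faithful by Lemma~\ref{lem:left}.

Let $\rho$ be a ucp extension of the quotient map. It is a $B$-bimodule map, hence equivariant. By Lemma~\ref{lem:split}, $\rho|_C$ is a ${}^*$-homomorphism into the multiplicative domain of $\Psi$, with $\Psi\rho|_C=\id_C$.

Let $x\in C_s$ and put $\delta=\rho(x^*x)-\rho(x)^*\rho(x)\ge0$. For $n\in B_s$ we have $xn^*\in C$, and so $n\delta n^*=0$. Therefore $n\Psi(\delta)n^*=0$ for all such $n$, which gives $\Psi(\delta)d_s=0$. On the other hand $\delta=\delta\rho(d_s)$, so $\Psi(\delta)=\Psi(\delta)d_s$. Thus $\delta=0$. The same applies to $x^*$, so $\rho$ is multiplicative on $\hB$.

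If $\rho_1$ and $\rho_2$ are two extensions, then $\rho=(\rho_1+\rho_2)/2$ is a third. All three are multiplicative on $\hB$, so for $x\in\hB$,
\[
(\rho_1(x)-\rho_2(x))^*(\rho_1(x)-\rho_2(x))=4\big(\rho(x^*x)-\rho(x)^*\rho(x)\big)=0.\qedhere
\]
\end{proof}

\begin{thm}\label{thm:ideals}
Let $D$ be a $\Cs$-algebra with $B\subseteq D\subseteq\hB$. For $J\in\cM(B)$, the ideal $J_D=D\cap\ker\rho_J$ is the largest ideal $N$ of $D$ with $N\cap B\subseteq J$. The map $J\mapsto J_D$ is a bijection $\cM(B)\to\cM(D)$ with inverse $N\mapsto N\cap B$, and
\[
B/J\subseteq D/J_D\subseteq I(B/J).
\]
Moreover, assertions (1) and (3) of Theorem~\ref{intro:2} hold.
\end{thm}

\begin{proof}
Clearly $J_D\cap B=J$, and $\rho_J$ provides the displayed inclusions. Suppose that $N$ is an ideal of $D$ with $N\cap B\subseteq J$. The ${}^*$-homomorphism
\[
B+N\to B/(N\cap B)\to B/J
\]
extends to a ucp map $I(B)\to I(B/J)$ that vanishes on $N$. By Proposition~\ref{prop:rho}, $N\subseteq J_D$.

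Now let $N$ be any ideal of $D$ with $N\cap A=0$. Choose $J\in\cM(B)$ containing $N\cap B$. Then $N\subseteq\ker\rho_J$, which is an ideal of $\hB$ that meets $C$ trivially. This proves Theorem~\ref{intro:2}(1). It also shows that each member of $\cM(D)$ has the form $J_D$. Conversely, if $J\in\cM(B)$ and $N\supseteq J_D$ meets $A$ trivially, then $N\cap B=J$ by maximality, and so $N=J_D$. This establishes the bijection.

Let $A\subseteq A'\subseteq C\cap D$. By the above, an ideal of $D$ meets $A'$ trivially if and only if it meets $A$ trivially. So $A'\subseteq D$ has the ideal intersection property exactly when the zero ideal belongs to $\cM(D)$. In that case it also belongs to $\cM(B)$. Conversely, if $J=0$ belongs to $\cM(B)$, then $\rho_J$ is the inclusion $\hB\subseteq I(B)$, and so $J_D=0$.
\end{proof}

An ideal $J$ of $A$ is \emph{invariant} if $B_s^*JB_s\subseteq J$ for all $s$.

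\begin{cor}
Suppose that $A$ is unital and has no nontrivial invariant ideals, and let $B\subseteq D\subseteq\hB$. Then $N\mapsto N\cap B$ is a homeomorphism from the space of maximal ideals of $D$ onto that of $B$, for the hull-kernel topologies.
\end{cor}

\begin{proof}
A proper ideal of $B$ or $D$ intersects $A$ in a proper invariant ideal, so $\cM(B)$ and $\cM(D)$ consist of all the maximal ideals. For $J\in\cM(B)$ and $\mathcal F\subseteq\cM(B)$, Theorem~\ref{thm:ideals} shows that $\bigcap_{J'\in\mathcal F}J'\subseteq J$ if and only if $\bigcap_{J'\in\mathcal F}J'_D\subseteq J_D$.
\end{proof}

A \emph{pseudo-expectation} for $\cB$ is a ccp map $\phi\colon B\to I_S(A)$ that fixes $A$ and satisfies $\phi(m^*bn)=m^*\phi(b)n$ for $m,n\in B_s$. For unital group actions this is the equivariant notion of \cite{KS19}, by Proposition~\ref{prop:partial} below.

\begin{cor}\label{cor:pseudo}
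The inclusion $A\subseteq B$ has the ideal intersection property if and only if every pseudo-expectation is faithful.
\end{cor}

\begin{proof}
The left kernel of a pseudo-expectation is an ideal meeting $A$ trivially. Conversely, each $J\in\cM(B)$ is the left kernel of $\Psi\rho_J|_B$, with $\Psi$ as in the proof of Proposition~\ref{prop:rho}.
\end{proof}

\section{Partial $\Cs$-dynamical systems}\label{sec:partial}

Let $(A,G,\alpha)$ be a partial $\Cs$-dynamical system with domains $A_g$, and grade $B=A\rt G$ by $S=G$. Let $I_G(A)$ be the envelope of \cite{KKS26}. Write $\nu_g$ for the canonical partial isometries in $I_G(A)\rt G$, so that $B_g=A_g\nu_g$ and $\nu_g\nu_g^*=p(A_g)=:p_g$.

To identify the two envelopes we use three facts from \cite{KKS26}; they are needed nowhere else. First, $B\subseteq I_G(A)\rt G\subseteq I(B)$ \cite[Theorem~5.16]{KKS26}. Second, $I_G(A)$ is injective among generalized unital partial actions \cite[Theorem~3.20]{KKS26}. Conjugation by the $\nu_g$ is such an action on $I(B)$, so there is a conditional expectation $F\colon I(B)\to I_G(A)$ commuting with each $\Ad\nu_g$. Third, a $G$-equivariant ucp map $I_G(A)\to I_G(A)$ that fixes $A$ is the identity \cite[Proposition~5.12]{KKS26}.

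\begin{prop}\label{prop:partial}
We have $I_S(A)=I_G(A)$, $C_g=I_G(A)\nu_g$ and $\hB=I_G(A)\rt G$.
\end{prop}

\begin{proof}
The map $F$ lies in $\Sigma$, so $C\subseteq I_G(A)$. The element $p_g-q(A_g)$ annihilates $A_g+A_g^\perp$, so $p_g=q(A_g)\in C$. For $x\in I(B)$ put $\delta=\Phi(\nu_gx\nu_g^*)-\nu_g\Phi(x)\nu_g^*$. Equivariance gives $A_g\delta A_g=0$, and $\delta=p_g\delta p_g$. So $\delta=0$ by Lemma~\ref{lem:q}. Thus $\Phi$ restricts to a $G$-equivariant map $I_G(A)\to I_G(A)$ fixing $A$. This map is the identity, so $C=I_G(A)$.

Finally, $\nu_g^*\nu_g=d_g$ and $\nu_gB_g^*=A_g$, so $\nu_g\in C_g$. Each $x\in C_g$ equals $(x\nu_g^*)\nu_g\in C\nu_g$.
\end{proof}

If $(A',G,\beta)$ is a partial system between $A$ and $I_G(A)$, then $D=A'\rt G$ lies between $B$ and $\hB$. So Theorem~\ref{intro:2} contains \cite[Theorem~5.10]{KKS26}. The next example shows that the bijection does not extend to all ideals meeting $A$ trivially.

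\begin{examp}\label{ex:sharp}
Let $F_2$ be free on $a,b$, let $G=(\Z/2)\wr F_2$ and let $A=\mathbb C$. Identify $Y=\{0,1\}^{F_2}$ with the set of subsets of $F_2$. The Furstenberg boundary of $G$ is the Furstenberg boundary $\partial$ of $F_2$, on which $F_2$ acts freely \cite{BKKO17}. Hence
\[
B=\mathrm C(Y)\rt F_2,\qquad\hB=\mathrm C(Y\times\partial)\rt F_2.
\]
By freeness and exactness, the ideals of $\hB$ correspond to closed invariant sets $W\subseteq Y\times\partial$ \cite{Sie10}. The ideal of $W$ intersects $B$ in the kernel of $B\to\mathrm C(W')\rt F_2$, where $W'$ is the projection of $W$ to $Y$.

The orbit closures of the points $(\{e\},x)$, $x\in\partial$, are distinct and have the same projection. So restriction of proper ideals is not injective.

Nor is it surjective, because the kernels above are preserved by the canonical expectation onto $\mathrm C(Y)$. Let $f$ be the indicator function of the subsets containing $e$, and represent $B$ on $\ell^2$ of the orbit of $\langle a\rangle\in Y$. The kernel of this representation contains $(1-\lambda_a)f$ but not its expectation $f$.
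\end{examp}

\section{Simple crossed products with many pseudo-expectations}\label{sec:example}

We reduce Theorem~\ref{intro:3} to the construction of a minimal \emph{affine} action with many invariant measures. Without the affine requirement such systems are classical, see for instance \cite{Dow91}. Write $\F$ for the field with two elements.

\subsection{Twisted group algebras from affine actions}

\begin{lem}\label{lem:affine}
Let $Y$ be an inverse limit of finite affine spaces over $\F$, and let a discrete group $\Lambda$ act on $Y$ by affine homeomorphisms. Let $N$ be the group of continuous affine functions $Y\to\F$ modulo constants. Then $\mathrm C(Y)\rt\Lambda\cong\Cs_{\mathrm r}(N\rtimes\Lambda,\sigma)$ for a $2$-cocycle $\sigma$ with values in $\{\pm1\}$.
\end{lem}

\begin{proof}
Represent elements of $N$ by the functions $\ell$ vanishing at a fixed base point. For $g=(\ell,\gamma)$ put $w_g=(-1)^\ell\lambda_\gamma$. Then $w_gw_h=\sigma(g,h)w_{gh}$ with $\sigma(g,h)=\pm1$, and the $w_g$ span a dense subalgebra. Haar measure on $Y$ is invariant and has full support. It induces a faithful trace that vanishes on $w_g$ for $g\ne e$, whose GNS representation is the $\sigma$-regular representation.
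\end{proof}

\begin{lem}\label{lem:inner}
Let $G$ be amenable, let $\sigma$ take values in $\{\pm1\}$, and suppose that $Q=\Cs_{\mathrm r}(G,\sigma)$ is simple. Let $A$ be a simple unital $\Cs$-algebra containing $Q$ unitally, and let $g\in G$ act on $A$ by conjugation with the canonical unitary $w_g\in Q$. Then $A\rt G$ is simple, and its equivariant pseudo-expectations correspond affinely and homeomorphically to the tracial states of $Q$.
\end{lem}

\begin{proof}
Since $\sigma^2=1$, the formula $a\lambda_g\mapsto aw_g\otimes w_g$ defines a surjection $A\rt G\to A\otimes_{\min}Q$. It intertwines the canonical faithful expectations onto $A$, so it is an isomorphism. In particular $A\rt G$ is simple.

Represent $I(A)$ faithfully and unitally on $H$. By Arveson's theorem and amenability, $B(H)$ is $G$-injective for the action $\Ad w$. A conditional expectation $B(H)\to I(A)$ is equivariant for this action. So $I(A)$ is $G$-injective, and $I_G(A)=I(A)$.

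As $A$ is simple and unital, its commutant in $I(A)$ is $\mathbb C$ \cite[Section~4]{Ham79}. Every ucp map $A\otimes_{\min}Q\to I(A)$ fixing $A$ is therefore $\id\otimes\tau$ for a state $\tau$. It is equivariant exactly when $\tau$ is invariant under $\Ad w$, that is, when $\tau$ is tracial.
\end{proof}

\subsection{A minimal affine action}

The inductive step rests on a leading term argument of Chevalley--Warning type. Distances between measures on a finite set are taken in the $\ell^1$-norm.

\begin{prop}\label{prop:step}
Let a finite $2$-group $\Gamma$ act freely and affinely on an affine space $X$ over $\F$ of dimension $d\ge1$, and let $\eta>0$. There are a finite $\F$-vector space $\Omega$ and an affine subspace $X'$ of the space of functions $\Omega\to X$ with the following properties.
\begin{enumerate}
\item $X'$ is invariant under the action $((\gamma,\omega)f)(t)=\gamma f(t+\omega)$ of $\Gamma\times\Omega$, and this action on $X'$ is free.
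\item Every $f\in X'$ is surjective.
\item For each $\Gamma$-invariant probability measure $\mu$ on $X$ there is an orbit in $X'$ whose uniform measure is sent by $f\mapsto f(0)$ to a measure within $\eta$ of $\mu$.
\end{enumerate}
\end{prop}

\begin{proof}
A $2$-group of linear maps over $\F$ is unitriangular in a suitable basis. So we can identify $X$ with $\F^d$ in such a way that $(\gamma x)_i-x_i$ is an affine function of $x_1,\dots,x_{i-1}$ for every $\gamma\in\Gamma$.

Choose $k\geq1$ with $(2^d+1)2^{-k}\le\eta$. Let $T$ be the disjoint union of sets $T_1,\dots,T_d$ of sizes $k_i=k+2i$, and let $\Omega=\F^T$. Each function $\Omega\to\F$ is a unique multilinear polynomial in the coordinates $t_j$, and so has a degree. Put $M_i=\prod_{j\in T_i}t_j$ and
\[
X'=\{f=(f_1,\dots,f_d)\colon\Omega\to\F^d:\deg(f_i-M_i)<k_i\text{ for all }i\}.
\]

(1) A translation changes a polynomial only by terms of lower degree. An element of $\Gamma$ changes $f_i$ by a linear combination of $1,f_1,\dots,f_{i-1}$, which has degree at most $k_i-2$. So $X'$ is invariant.

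If $(\gamma,\omega)$ fixes $f$, it follows that $f_i(t+\omega)-f_i(t)$ has degree at most $k_i-2$. But its homogeneous part of degree $k_i-1$ is $\sum_{j\in T_i}\omega_j\prod_{l\in T_i\setminus\{j\}}t_l$. Hence $\omega=0$. Then $\gamma$ fixes $f(0)$, so $\gamma=e$.

(2) For $x\in\F^d$, the indicator function of $f^{-1}(x)$ is $\prod_i(f_i+x_i+1)$. This equals $\prod_{j\in T}t_j$ plus terms of lower degree, so it is not zero.

(3) Rounding $\mu$ to multiples of $2^{-k}$, choose $h\colon\Omega\to\F^d$ that depends on only $k$ coordinates and whose distribution is within $2^{d-k}$ of $\mu$. Since $\deg h_i\le k$, the function $f=h+(M_1,\dots,M_d)$ lies in $X'$. It differs from $h$ on a proportion of at most $\sum_i2^{-k_i}<2^{-k-1}$ of $\Omega$. So the distribution of $f$ is within $\eta$ of $\mu$. The uniform measure on the orbit of $f$ is sent to the $\Gamma$-average of this distribution, which is no further from $\mu$.
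\end{proof}

Start with $X_1=\F$ and the trivial group $\Gamma_1$. Apply Proposition~\ref{prop:step} repeatedly, with $\eta=2^{-n-1}$ at step $n$, to obtain spaces $X_{n+1}\subseteq X_n^{\Omega_n}$ and groups $\Gamma_{n+1}=\Gamma_n\times\Omega_n$. The maps $X_{n+1}\to X_n$, $f\mapsto f(0)$, are affine, surjective and $\Gamma_n$-equivariant. So the group $\Gamma=\bigcup_n\Gamma_n\cong\bigoplus_{\mathbb N}\Z/2$ acts affinely on $X=\varprojlim X_n$.

\begin{prop}\label{prop:system}
The action of $\Gamma$ on $X$ is free and minimal, and its invariant probability measures form the Poulsen simplex. Modulo constants, the continuous affine functions on $X$ are spanned by the translates of the projection $\ell_0\colon X\to X_1=\F$.
\end{prop}

\begin{proof}
Freeness follows from Proposition~\ref{prop:step}(1). By (2), the $\Omega_n$-orbit of any point of $X$ projects onto $X_n$, which gives minimality. An affine function on $X_{n+1}\subseteq X_n^{\Omega_n}$ is a sum of functions $f\mapsto\ell(f(\omega))$ with $\ell$ affine on $X_n$. These are translates of affine functions on $X_n$, so the last assertion follows by induction.

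Let $\mu^n$ be a $\Gamma_n$-invariant probability measure on $X_n$. By (3) we can choose successively, for $m>n$, uniform measures $\mu^m$ on $\Gamma_m$-orbits $O_m\subseteq X_m$ such that the image of $\mu^{m+1}$ is within $2^{-m-1}$ of $\mu^m$ for all $m\ge n$. As $l\to\infty$, the images of $\mu^l$ in $X_m$ converge to a measure $\nu_m$ with $\|\nu_m-\mu^m\|\le2^{-m}$. The $\nu_m$ are the marginals of a $\Gamma$-invariant measure $\nu$ on $X$.

We claim that $\nu$ is extreme. Suppose that $\nu=(\nu'+\nu'')/2$ with $\nu',\nu''$ invariant probability measures. For $m>n$ the marginal $\nu'_m$ is uniform on $O_m$ and has mass at most $2^{1-m}$ outside it. So $\|\nu'_m-\mu^m\|\le2^{2-m}$, and likewise for $\nu''_m$. Thus the nondecreasing sequence $\|\nu'_m-\nu''_m\|$ tends to zero, and $\nu'=\nu''$.

Taking $\mu^n$ to be the marginal of a given invariant measure, with $n$ large, shows that the extreme points are dense. Taking $n=1$ and the two point masses on $X_1$ gives two distinct invariant measures.
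\end{proof}

\subsection{Proof of Theorem~\ref{intro:3}}

(1) By Lemma~\ref{lem:affine}, $Q=\mathrm C(X)\rt\Gamma$ is a twisted group algebra of $G=N\rtimes\Gamma$. Both $N$ and $\Gamma$ are countable abelian groups of exponent $2$, and the action on $N$ is nontrivial. So $G$ is metabelian of exponent $4$. The algebra $Q$ is simple because the action on $X$ is free and minimal \cite{AS94}.

It is the closure of the increasing union of the algebras $Q_n=\mathrm C(X_n)\rtimes\Gamma_n$. By freeness, $Q_n$ is a direct sum of matrix algebras indexed by the orbits in $X_n$. So $Q$ is AF and its tracial states correspond to the invariant measures on $X$. Now apply Proposition~\ref{prop:system}.

(2) The natural representation of $Q_n$ on $\ell^2(X_n)$ is faithful. As $\Gamma_n$ acts freely on $X_n$, there is a $\Gamma_n$-equivariant bijection $X_{n+1}\cong X_n\times R_n$ over $X_n$, where $R_n$ is a finite set with the trivial action. This gives unital embeddings $B(\ell^2(X_n))\subseteq B(\ell^2(X_{n+1}))$ that extend $Q_n\subseteq Q_{n+1}$. The sizes $|X_n|$ are unbounded powers of $2$, so $Q$ embeds unitally in the CAR algebra. Apply Lemma~\ref{lem:inner}.

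(3) We use a device in the spirit of the embedding theorem of Neumann and Neumann \cite{NN59}. Choose a sequence $\gamma\in\Gamma^\Z$ in which every finite word over $\Gamma$ occurs. Let $\Lambda_0\le\Gamma^\Z$ be generated by the shifts of $\gamma$. The $2$-generated metabelian group $\Lambda=\Lambda_0\rtimes\Z$ acts affinely on $Y=X^\Z$.

For each finite $F\subseteq\Z$ the projection $\Lambda_0\to\Gamma^F$ is onto, so the action is minimal. Nontrivial elements of $\Lambda_0$ have no fixed points. At a fixed point of an element with shift $k\ne0$, each coordinate $y_n$ is determined by $y_{n-k}$, so the fixed set has empty interior. Hence $Q'=\mathrm C(Y)\rt\Lambda$ is simple \cite{AS94}. Each $\Gamma$-invariant measure $\mu$ on $X$ gives a $\Lambda$-invariant measure $\mu^\Z$, so $Q'$ has infinitely many tracial states.

By Lemma~\ref{lem:affine}, $Q'$ is a twisted group algebra of the solvable group $N'\rtimes\Lambda$, where $N'$ consists of the continuous affine functions on $Y$ modulo constants. Each such function is a finite sum of affine functions of single coordinates. By Proposition~\ref{prop:system}, $N'$ is therefore spanned by the $\Lambda$-translates of $y\mapsto\ell_0(y_0)$. So $N'\rtimes\Lambda$ is $3$-generated. Lemma~\ref{lem:inner} with $A=Q'$ completes the proof.\qed

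\end{document}
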